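# Analytical Solution of the Damped Bosonic Josephson Junction for All Times

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the damped two-mode equations of a bosonic Josephson junction with a proven error, from self-trapping through the separatrix to phase locking. The trap may be asymmetric and the imbalance large. An exact change of variables turns the junction into a rigid pendulum, whose swings obey a recurrence given by power series in the damping $\gamma$. These series converge uniformly in the amplitude, up to the separatrix. From them we derive a closed form in elliptic and Gamma functions. For typical self-trapped initial states, its error on the phase and imbalance is $O(\gamma\ln^2\gamma)$ at all times. The solution gives the number of phase slips and the lifetime of self-trapping, and corrects the heuristic formulas used to fit experiments.

## I. Introduction

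Two condensates coupled through a barrier form a Bosonic Josephson Junction (BJJ), which displays Josephson oscillations and macroscopic quantum self-trapping [1]. In elongated traps the motion is damped [2,3]. Microscopic mechanisms have been studied in [4,5], while the data are commonly analyzed with the two-mode Bose-Hubbard (TMBH) mean-field equations and a friction term [6].

Without friction, these equations are solved by elliptic functions [7]. With friction, Pigneur and Schmiedmayer [8] reduced them to a rigid pendulum, assuming a small imbalance, and inserted decaying exponentials into the undamped solution. Their formulas are heuristic, need a second decay time at large amplitude, and exclude the instant of the separatrix crossing. An approximate elliptic solution for the oscillating pendulum is given in [9].

The strongest related results come from averaging theory, which treats a wider class of systems. The averaged equation describes the energy across the separatrix with error $O(\gamma|\ln\gamma|)$ over times of order $1/\gamma$ [10]. The position along the orbit is harder to obtain. Bourland and Haberman [11] derived connection formulas for it without error estimates. Neishtadt and Okunev [12] proved a formula for the phase on arrival at the separatrix, with error $O(\gamma^{1/3}|\ln\gamma|^{1/3})$. Neishtadt [13] expressed the time shift caused by the crossing through Gamma functions, leaving its accuracy open for non-Hamiltonian perturbations. To our knowledge, no error bound has been published for the complete damped trajectory.

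In this work we obtain such a bound for the full damped TMBH equations. We first map the junction exactly onto a pendulum. We then construct an exact solution from convergent series and reduce it to a closed form valid for all times. For this system, the error on the arrival phase falls to $O(\gamma|\ln\gamma|)$, the time shift is proved, and the recurrence reaches any order in $\gamma$. The idea of summing logarithmic periods into Gamma functions comes from [11,14]. The new ingredient is an expansion of a single swing that stays uniform at the separatrix. We end with the consequences for the model of [8].

## II. Dynamics of the junction

### A. Equations of motion

The imbalance $n$ and the relative phase $\phi$ of $N$ atoms obey [6,8]

$$
\dot n=-\frac{2J}{\hbar}\sqrt{1-n^2}\sin\phi-\frac{\eta}{N}\dot\phi,\qquad
\dot\phi=\frac{\epsilon}{\hbar}+\frac{2J}{\hbar}\Big[\Lambda n+\frac{n\cos\phi}{\sqrt{1-n^2}}\Big],\tag{1}
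$$

with tunnel coupling $J$, interaction parameter $\Lambda$, detuning $\epsilon$ and viscosity $\eta$. We measure time in units of $\hbar/(2J\sqrt\Lambda)$ and set

$$p=\sqrt\Lambda\,n,\qquad \mu=\Lambda^{-1/2},\qquad b=\frac{\epsilon}{2J\sqrt\Lambda},\qquad\gamma=\frac{\eta\sqrt\Lambda}{N}.$$

With $\ell(p)=\sqrt{1-\mu^2p^2}$, Eq. (1) becomes

$$
\dot\phi=H_p,\qquad \dot p=-H_\phi-\gamma H_p,\qquad H=\tfrac12p^2+bp-\ell(p)\cos\phi .\tag{2}
$$

Subscripts denote partial derivatives, and $\dot H=-\gamma H_p^2$. The rigid pendulum is the case $\mu=0$.

We fix $P>0$ and $E_{\max}>1$ such that

$$
\mu^2<\ell(P)^3,\qquad \tfrac12P^2-|b|P-1>E_{\max},\tag{3}
$$

and consider states with $|p|\le P$ and $H\le E_{\max}$. The motion stays in this region, where $H_{pp}>0$. As the inequalities are strict, $E_{\max}$ may be exceeded by $O(\gamma)$. For the asymmetric trap of [8] ($\Lambda=92$, $b\approx0.24$) we can take $P=9$ and $E_{\max}=37$, which includes all states with $|n|\le0.8$.

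### B. Exact mapping onto a rigid pendulum

Let $V(\phi)=\min_pH$, attained at $p_*(\phi)$. This point is interior because $H(\phi,0)\le1$. The function $V$ is analytic and even, and $V'=\ell(p_*)\sin\phi$. It has a non-degenerate minimum $E_{\min}=V(0)$ and a non-degenerate maximum $E_s=V(\pi)$. With $\Delta=E_s-E_{\min}$, we define $\chi$ and $u$ by

$$
V(\phi)=E_{\min}+\Delta\sin^2\frac\chi2,\qquad u=\operatorname{sign}(H_p)\sqrt{\frac{H-V}{\Delta}} .\tag{4}
$$

By non-degeneracy, $\chi(\phi)$ can be taken odd and analytic with $\chi'>0$, and $u$ is analytic with $u_p>0$. The modulus $k$ is given by

$$k^2=\frac{H-E_{\min}}{\Delta}=u^2+\sin^2\frac\chi2 .$$

Since $H_p=2\Delta uu_p$, Eq. (2) gives

$$
g\,\dot\chi=2u,\qquad g\,\dot u=-\tfrac12\sin\chi-\gamma fu,\qquad \frac{d(k^2)}{dt}=-\gamma fu\dot\chi ,\tag{5}
$$

where $f=2u_p/\chi'$ and $g=1/(\Delta\chi'u_p)$. These functions of $(\chi,u)$ are positive, analytic, even in $\chi$ and $2\pi$-periodic. The junction is thus exactly a rigid pendulum with a state-dependent friction $f$ and clock $g$. For $\mu=0$, $f=g=1$.

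### C. Undamped solutions

The motion is self-trapped for $k>1$ and oscillating for $k<1$. We call *bottom* a passage through $\phi=0$ mod $2\pi$. We call *top* a passage through $\phi=\pi$ mod $2\pi$ if $k>1$, and a turning point $\dot\phi=0$ if $k<1$. By the symmetry $(\phi,p,b)\to(-\phi,-p,-b)$, we may assume $\dot\phi>0$ during self-trapping.

Let $X_\sigma(E;t)=(\phi,p)$ be the undamped solution of energy $E$ that leaves $\phi=0$ at $t=0$ in the direction $\sigma=\pm1$. It satisfies $\dot p^2=Q(p)$, with $Q=\ell^2-(p^2/2+bp-E)^2$. Hence [7,15]

$$
p(t)=p_\sigma+\frac{Q'(p_\sigma)}{4\wp(t)-Q''(p_\sigma)/6},\qquad \ell e^{i\phi}=\tfrac12p^2+bp-E-i\dot p .\tag{6}
$$

Here $p_\sigma$ is the root of $H(0,p)=E$ at which $H_p$ has sign $\sigma$, and $\wp$ is the Weierstrass function with the invariants of $Q$.

Let $T(E)$ be the time between two consecutive bottoms, and $D(E)=\int H_p^2\,dt$ over this time. Both are complete elliptic integrals, since $H_p$ is rational in $p$ along an orbit. We introduce

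$$
W(E)=\int_{E_s}^E\frac{dE'}{D(E')},\qquad \mathcal E=W^{-1},\qquad \mathcal T(w)=T(\mathcal E(w)).\tag{7}
$$

At leading order, $W/\gamma$ counts the swings left before the separatrix. With $\nu=1/g(\pi,0)$ the growth rate at the saddle, we define $R_\pm$ and $\theta$ by

$$
\mathcal T(\pm s)=-\frac{\ln s}{\nu}+R_\pm(s)\quad(s>0),\qquad 1+\theta=\frac{D(E_s+0)}{D(E_s-0)} .\tag{8}
$$

Appendix A shows that $R_\pm(0)$ is finite and $|\theta|<1$. If $b=0$ or $\mu=0$, then $\theta=0$ and $R_+(0)=R_-(0)$.

## III. Dynamics of the dissipative junction

### A. Exact solution by convergent series

Consider the half-swing from a top of modulus $k$ to the next bottom, in the direction $\sigma$. Let $\chi$ now denote the distance to that bottom. It starts at $\chi_k=\pi$ if $k\ge1$, and at $\chi_k=2\arcsin k$ if $k<1$. We write

$$v=|u|=v_0\sqrt{1+\rho},\qquad v_0=\sqrt{k^2-\sin^2(\chi/2)} .$$

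Integrating the last of Eqs. (5) gives

$$
\rho(\chi)=-\frac{\gamma}{v_0(\chi)^2}\int_\chi^{\chi_k}f(\chi',\sigma v)\,v\,d\chi' .\tag{9}
$$

The decrease of $\ln k^2$ and the duration of the half-swing are

$$
\Phi_\sigma(k,\gamma)=-\ln[1+\rho(0)],\qquad S_\sigma(k,\gamma)=\int_0^{\chi_k}\frac{g(\chi,\sigma v)}{2v}\,d\chi .\tag{10}
$$

Since $f$ and $g$ are even in $\chi$, the half-swing that *climbs* to a top of modulus $k$ obeys the same equations with $\gamma\to-\gamma$.

We number the bottoms $j=0,1,\dots$, with times $s_j$ and directions $\sigma_j$. Top $j$ follows bottom $j$ and has energy $E_j$, modulus $k_j$ and $x_j=\ln k_j^2$. We write $\lambda(k)=1+\big|\ln|1-k|\big|$, and $C,c$ denote positive constants.

**Result 1.** *There is a $\gamma_0>0$, independent of $k$, such that $\rho$, $\Phi_\sigma$ and (for $k\ne1$) $S_\sigma$ are convergent power series in $\gamma$ for $|\gamma|\le\gamma_0$. They satisfy $|\rho|,|\Phi_\sigma|\le C|\gamma|$ and $|S_\sigma|\le C\lambda(k)$. They extend holomorphically, with the same bounds, to the complex disc of radius $c|1-k|$ around each $k\neq1$. Every trajectory obeys*

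$$
x_{j-1}-\Phi_{\sigma_j}(k_{j-1},\gamma)=x_j-\Phi_{\sigma_j}(k_j,-\gamma),\tag{11}
$$

$$
s_{j+1}-s_j=S_{\sigma_j}(k_j,-\gamma)+S_{\sigma_{j+1}}(k_j,\gamma),\qquad\sigma_{j+1}=\sigma_j\operatorname{sign}(k_j-1).\tag{12}
$$

*The sequence stops only if some $k_j=1$, in which case the motion ends on the saddle. For $\mu=0$ the series converge for $|\gamma|\le0.28$.*

The proof rests on the inequality

$$
\frac1{v_0(\chi)^2}\int_\chi^{\chi_k}v_0\,d\chi'\le\frac{\pi}{\sqrt2}\qquad\text{for all }k\text{ and }\chi.\tag{13}
$$

For $k<1$ we put $\sin(\chi/2)=k\sin\psi$. The left side becomes

$$\frac{2}{\cos^2\psi}\int_\psi^{\pi/2}\frac{\cos^2\psi'\,d\psi'}{\sqrt{1-k^2\sin^2\psi'}}\le\frac{2(1-\sin\psi)}{\cos^2\psi}\le2 .$$

For $k\ge1$ we put $h=k^2-1$ and $\alpha=(\pi-\chi)/2$, so that $v_0^2=h+\sin^2\alpha$. The Cauchy-Schwarz inequality and $\int_0^\alpha\sin^2\le\frac\alpha2\sin^2\alpha$ give

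$$\int_\chi^\pi v_0\,d\chi'\le2\alpha\sqrt{h+\tfrac12\sin^2\alpha}\le\pi\sin\alpha\sqrt{h+\tfrac12\sin^2\alpha}\le\frac{\pi}{\sqrt2}v_0^2 .$$

The functions $f$ and $g$ are holomorphic and bounded near the real domain. By Eq. (13), the right side of Eq. (9) is therefore a contraction on a small ball of bounded continuous functions $\rho$, for small complex $\gamma$ and uniformly in $k$.

For complex $k$ we keep $\psi$ (if $k<1$) or $\chi$ (if $k>1$) as the real integration variable. Moving $k$ by $c|1-k|$ changes $1-k^2\sin^2\psi$, or $k^2-\sin^2(\chi/2)$, by a relative amount $O(c)$. It moves the arguments of $f$ and $g$ by $O(c)$. The contraction persists, and its fixed point is holomorphic in $(k,\gamma)$ as a uniform limit of iterates.

The bound on $S_\sigma$ follows because $\int d\chi/(2v_0)$ equals $\mathsf K(k)$ or $\mathsf K(1/k)/k$. Here and below, $\mathsf K$ and $\mathsf E$ are the complete elliptic integrals as functions of the modulus.

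For $\mu=0$, Eq. (9) maps the ball $|\rho|\le7/8$ into itself if $\frac{\pi}{\sqrt2}|\gamma|\sqrt{15/8}<7/8$. It is a contraction there if $2\pi|\gamma|<2$. Both conditions hold for $|\gamma|\le0.28$.

After a bottom, $\chi$ is monotone. The trajectory either reaches a top or converges to the saddle along the solution with $k=1$. Both sides of Eq. (11) equal $\ln u^2$ at bottom $j$, and its root $k_j$ is unique because trajectories do not cross. Eq. (12) adds the durations of two half-swings. This proves Result 1.

Since $\rho=O(\gamma)$, the velocity and the elapsed time at each $\chi$ differ from their undamped values by a factor $1+O(\gamma)$. For $s_j\le t\le s_{j+1}$, up to a shift of $\phi$ by a multiple of $2\pi$, we thus have

$$
(\phi,p)(t)=X_{\sigma_j}(E_j;t-s_j)+O\big(\gamma k_j\lambda(k_j)\big).\tag{14}
$$

### B. Closed-form solution

We now solve the recurrence. Let the initial energy satisfy $E_{\min}<E_{\rm in}\le E_{\max}$ and $E_{\rm in}\ne E_s$. On the *undamped* orbit through the initial state, let $t_0\le0$ be the time of the last bottom, where we set $\phi=0$. Integrating along that orbit, we define

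$$
Y=\frac{W(E_{\rm in})}{\gamma}+\frac1{D(E_{\rm in})}\int_{t_0}^0H_p^2\,dt .\tag{15}
$$

**(a) Self-trapped initial state.** We write $Y+\frac12=M+\xi$, with $M$ an integer and $0\le\xi<1$. The number $\xi$ is the pseudo-phase of [12]. We set

$$d=\min(\xi,1-\xi),\quad\zeta=(1+\theta)(1-\xi),\quad\zeta'=\zeta+1-\theta,\quad q_+=\xi,\quad q_-=\zeta-\tfrac\theta2 .$$

The energies of the swings are $\hat E_j=\mathcal E(\gamma z_j)$, where for $j<M$ and $i\ge0$

$$
z_j=\xi+M-1-j,\qquad z_{M+2i}=-(\zeta+2i),\qquad z_{M+2i+1}=-(\zeta'+2i).\tag{16}
$$

The directions are $\sigma_j=1$ for $j\le M$ and $(-1)^{j-M}$ afterwards. With $t_*=t_0+\Sigma_+(M)$, the times of the bottoms are

$$
\hat s_j=t_*-\Sigma_+(M-j)\quad(j\le M),\qquad \hat s_j=t_*+\Sigma_-(j-M)\quad(j\ge M).\tag{17}
$$

Here $\Sigma_\pm(0)=0$ and, for $m\ge1$,

$$
\Sigma_\pm(m)=\frac1\gamma\int_0^{\gamma(q_\pm+m-1/2)}\!\!R_\pm(s)\,ds+\big(\tfrac12-q_\pm\big)R_\pm(0)-\frac{\ln[\gamma^m\Pi_\pm(m)]}{\nu},\tag{18}
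$$

$$
\Pi_+(m)=\frac{\Gamma(\xi+m)}{\Gamma(\xi)},\qquad
\Pi_-(m)=2^m\,\frac{\Gamma(\frac\zeta2+\lceil\frac m2\rceil)\,\Gamma(\frac{\zeta'}2+\lfloor\frac m2\rfloor)}{\Gamma(\frac\zeta2)\,\Gamma(\frac{\zeta'}2)} .
$$

**(b) Oscillating initial state.** We set $M=0$, $z_j=Y-j-\frac12$, $\hat E_j=\mathcal E(\gamma z_j)$ and $\sigma_j=(-1)^j\sigma_0$. The times are $\hat s_j=t_0+\gamma^{-1}\int_{\gamma(Y-j)}^{\gamma Y}\mathcal T\,dw$.

In both cases the solution reads

$$
(\hat\phi,\hat p)(t)=\big(2\pi\min(j,M),\,0\big)+X_{\sigma_j}(\hat E_j;\,t-\hat s_j),\qquad\hat s_j\le t<\hat s_{j+1}.\tag{19}
$$

It needs no iteration and contains no adjustable parameter.

**Result 2.** *Let $L=|\ln\gamma|$. There are positive constants $C,C_0,c,\gamma_1$, depending only on $\mu$, $b$ and $E_{\rm in}$, such that for $0<\gamma<\gamma_1$ and all $t\ge0$*

$$
|\phi-\hat\phi|+|p-\hat p|\le
\begin{cases}
C\gamma L\,(L+1/d)\,e^{-c\gamma t}&\text{in case (a), if } d\ge C_0\gamma L,\\[2pt]
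C\gamma\,e^{-c\gamma t}&\text{in case (b).}
\end{cases}\tag{20}
$$

*The phase is unwrapped. In particular, the junction locks at $\phi=2\pi M$.*

The proof is in Appendix B. The bound includes the passage through the separatrix.

Far from the separatrix, for $\gamma|j-M|\ge c$, Stirling's formula reduces Eq. (17) to

$$
\hat s_j=t_0+\frac1\gamma\int_{\gamma w_j}^{\gamma Y}\mathcal T\,dw+\delta_j+O(\gamma).\tag{21}
$$

Before the crossing, $w_j=Y-j$ and $\delta_j=0$. After it, $w_j=Y-j+\theta(\xi-\frac12)$ and $\delta_j$ equals the constant delay

$$
\delta=\big(\tfrac12-\xi\big)\Big[R_+(0)-\frac{\ln\gamma}{\nu}-(1+\theta)\Big(R_-(0)-\frac{\ln2\gamma}{\nu}\Big)\Big]+\frac1\nu\ln\frac{\Gamma(\xi)\Gamma(\frac\zeta2)\Gamma(\frac{\zeta'}2)}{(2\pi)^{3/2}} .\tag{22}
$$

This has the form of the time shift derived without error estimate in [11,13], and Result 2 supplies its accuracy. If $b=0$ or $\mu=0$, the duplication and reflection formulas give $\delta=-\nu^{-1}\ln(2\sin\pi\xi)$.

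### C. Higher orders

Any higher accuracy is available from Result 1. We truncate $\Phi_\sigma$ and $S_\sigma$ after the order $\gamma^m$, with $m\ge2$, and start Eqs. (11) and (12) from the exact $x_0$ and $s_0$. Under the hypotheses of case (a), with constants depending on $m$, the errors on $x_j$ and $s_j$ are respectively

$$
O\big(\gamma^m(1+|x_j|)\big)\qquad\text{and}\qquad O\big(\gamma^{m-1}(L+1/d)+\gamma^m|x_j|\big).\tag{23}
$$

This is proved at the end of Appendix B. The growth with $|x_j|$ concerns only late times, when the amplitude $e^{x_j/2}$ is exponentially small.

### D. Limitations of the solutions

Condition (3) excludes the $\pi$-phase modes and the vicinity of $n=\pm1$, where Eq. (1) is singular. The condition on $d$ removes a fraction $O(\gamma L)$ of the initial states on each self-trapped orbit. Some exclusion is necessary, since a trajectory ending on the saddle never locks, and Result 1 still describes these states. We have not computed the constants in Eq. (20). The friction term itself remains phenomenological.

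## IV. Application to the pendulum model

For $\mu=0$ we have $\nu=1$ and $\gamma=2/(\omega_0\tau)$, where $\omega_0$ and $\tau$ are the plasma frequency and the decay time of [8]. The integrals are

$$
T=\frac{2\mathsf K(1/k)}k,\quad D=8k\,\mathsf E(1/k)\quad(k>1),
$$
$$
T=2\mathsf K(k),\quad D=8\big[\mathsf E(k)-(1-k^2)\mathsf K(k)\big]\quad(k<1).
$$

Since $dD/dE=T$, we have $\int\mathcal T\,dw=\ln D$. We recover the classical fact that the action $D$ decays exponentially, which the modulus $k$ does not. We therefore define $k(t)$ and $\vartheta(t)$ by

$$
D(k(t))=D(\mathcal E(\gamma Y))\,e^{-\gamma(t-t_0-\delta')},\qquad\vartheta(t)=Y-\frac{W(k(t))}{\gamma}.\tag{24}
$$

Here $\delta'=-\ln(2\sin\pi\xi)$ after a crossing, and $\delta'=0$ otherwise. The phase is

$$
\phi(t)\simeq\begin{cases}2\operatorname{am}\big(2\mathsf K(1/k)\,\vartheta\,\big|\,k^{-2}\big),&k>1,\\[2pt]
2\pi M+2\sigma_M\arcsin\big[k\operatorname{sn}\big(2\mathsf K(k)(\vartheta-M)\,\big|\,k^2\big)\big],&k<1.\end{cases}\tag{25}
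$$

Eq. (25) has the accuracy (20) whenever $|k-1|$ is bounded below. Indeed, by Eq. (21), on the $j$-th interval $k(t)$ equals the modulus of $\hat E_j$ up to a factor $1+O(\gamma)$, and $\vartheta=j+(t-\hat s_j)/T+O(\gamma)$.

Two predictions of [8] are corrected. First, the lifetime of self-trapping for an initial modulus $k_{\rm in}$ is, in physical units,

$$
t_*=\frac\tau2\ln\big[k_{\rm in}\,\mathsf E(1/k_{\rm in})\big]+O\Big(\frac{\ln\omega_0\tau}{\omega_0}\Big).\tag{26}
$$

The heuristic value $\tau\ln k_{\rm in}$ is too large by a factor that tends to two as $k_{\rm in}\to\infty$.

Second, for an oscillating initial state, the late oscillations lag behind the harmonic ones by the angle

$$\frac1\gamma\int_{E_{\min}}^{E_{\rm in}}\frac{T-\pi}{D}\,dE+O(1).$$

The leading term is $\omega_0\tau k_{\rm in}^2/8$ at small amplitude. The heuristic formula uses the instantaneous frequency in place of its time integral and accumulates no such lag. Its error on the oscillation phase therefore grows as the damping becomes weaker.

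The three fits reported in [8] correspond to $\gamma\approx0.09$, $0.21$ and $0.25$. All lie within the range $\gamma\le0.28$ in which the series of Result 1 converge for the rigid pendulum. We have not refitted the data.

## V. Conclusion

We have reduced the damped, asymmetric BJJ to a rigid pendulum without assuming a small imbalance. Its motion is given exactly by a recurrence whose series converge uniformly up to the separatrix. The resulting closed form follows the junction from self-trapping to phase locking with error $O(\gamma\ln^2\gamma)$ for typical initial states, and the recurrence reaches any higher order. The proofs use only the structure of Eq. (5), so they apply to any junction that can be brought to this form.

## Appendix A: Behaviour near the separatrix

By Result 1, uniformly in $k$,

$$\Phi_\sigma=\tfrac\gamma2a_\sigma+\gamma^2\Phi^{(2)}_\sigma+O(\gamma^3),\qquad S_\sigma=\tfrac12T_\sigma+\gamma S^{(1)}_\sigma+O\big(\gamma^2\lambda(k)\big),$$

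$$a_\sigma=\frac2{k^2}\int_0^{\chi_k}f(\chi,\sigma v_0)\,v_0\,d\chi,\qquad T_\sigma=\int_0^{\chi_k}\frac{g(\chi,\sigma v_0)}{v_0}\,d\chi .$$

We regard these as functions of $x=\ln k^2$. The $a_\sigma$ are continuous and lie between two positive constants.

For $x>0$ we set $a=a_+$ and $\beta=0$, and we have $T=T_+$. For $x<0$ we set $a=(a_++a_-)/2$ and $\beta=(a_+-a_-)/(2a)$, and we have $T=(T_++T_-)/2$. Then $D=\Delta k^2a$, $W=\int_0^xdx/a$ and $\theta=\beta(0^-)$, so $|\theta|<1$.

Let $l(x)=1+\big|\ln|x|\big|$. For bounded $x\ne0$ and bounded $s>0$ we claim

$$
\begin{gathered}
a_\sigma',\ \beta'=O(l),\qquad a_\sigma'',\ \beta'',\ \Phi_\sigma^{(2)\prime}=O(1/|x|),\\
S^{(1)}_\sigma=O(l),\qquad S_\sigma^{(1)\prime}=O(l/|x|),\qquad R_\pm'=O(l(s)),\qquad R_\pm''=O(1/s).
\end{gathered}\tag{A1}
$$

The bounds on $\Phi^{(2)}_\sigma$ and $S_\sigma^{(1)}$ are Cauchy estimates in the discs of Result 1.

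For $a_\sigma$ and $T$, only the neighbourhood of $\chi=\pi$ is singular. There we use $r=\cos(\chi/2)$, so that $v_0^2=h+r^2$ with $h=k^2-1$. We split $f$ and $g$ into even and odd parts in $u$.

The even parts give integrals $\int F(v_0^2,h)\,dr/v_0$ with $F$ analytic, running from $\sqrt{\max(0,-h)}$ to a fixed limit. We expand

$$F=F_0(h)+F_1(h)v_0^2+F_2(h)v_0^4+v_0^6F_3(v_0^2,h).$$

The elementary integrals $\int v_0^{2m-1}dr$ equal $c_mh^m\ln|h|$ plus an analytic function, with $c_0=-\frac12$. The last term is twice continuously differentiable on each side of $h=0$. The total is thus $A(h)\ln|h|+A_1(h)$, with $A$ analytic and $A_1$ continuous and $C^2$ on each side. For $a_\sigma$ we have $F_0=0$, so $A(0)=0$. For $T$ we have $A(0)=-g(\pi,0)=-1/\nu$.

The odd part of $g$ contributes an analytic term to $T$ for $k>1$ and cancels for $k<1$. The odd part of $f$ contributes $\int v_0^2F\,dr$, whose first two derivatives are $O(1)$ and $O(|h|^{-1/2})$. The odd parts vanish if $b=0$ or $\mu=0$, which gives $\theta=0$ and $R_+(0)=R_-(0)$.

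Finally, $W/x=\int_0^1d\kappa/a(\kappa x)$ has first and second derivatives $O(l)$ and $O(1/|x|)$. Substituting $W$ for $x$ in the expansion of $T$ gives the bounds on $R_\pm$ and completes (A1).

For $x\le-1$, all the above functions of $x$ are analytic in $k$ down to $k=0$, so their derivatives are $O(e^{x/2})$. Hence $R_-'=O(1/s)$ and $R_-''=O(1/s^2)$ at large $s$.

## Appendix B: Error estimates

We treat case (a) first, and write $\varepsilon=\gamma L(L+1/d)$. We use repeatedly that an alternating sum $\sum(-1)^jF(x_j)$ along a monotone sequence is bounded by the supremum of $|F|$ plus the total variation of $F$.

**1. Energies.** With $\sigma=\sigma_j$, Eq. (11) reads

$$x_{j-1}-x_j=\tfrac\gamma2\big[a_\sigma(x_{j-1})+a_\sigma(x_j)\big]+\gamma^2\big[\Phi^{(2)}_\sigma(x_{j-1})-\Phi^{(2)}_\sigma(x_j)\big]+O(\gamma^3).$$

Every step thus lies between $c\gamma$ and $C\gamma$. Let $y_j=W(x_j)/\gamma$ and $\beta_j=\beta(x_j)$. When $|x_j|$ exceeds a large multiple of $\gamma$, we expand about the midpoint of the step. Using (A1) and $a_\sigma=a(1+\sigma\beta)$, we obtain

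$$
y_{j-1}-y_j=1+\tfrac12\sigma_j(\beta_{j-1}+\beta_j)+O\big(\gamma^2+\gamma^2/|x_j|\big).\tag{B1}
$$

The remaining steps are bounded in number, and on them $a_\sigma(x)=a_\sigma(0)+O(\gamma L)$. They satisfy (B1) with error $O(\gamma L)$. For the step that reaches or crosses $x=0$, this holds with $\beta=0$ and $W$ replaced by $x/a_+(0)$. The errors up to step $j$ sum to $O(\gamma(L+|x_j|))$.

Regular perturbation theory over the bounded interval $[t_0,0]$ gives $s_0=t_0+O(\gamma)$, and $W/\gamma=Y+O(\gamma)$ at that bottom. The next half-swing lowers $x$ by $\gamma a_{\sigma_0}/2+O(\gamma^2)$. Hence

$$
y_0=Y-\tfrac12(1+\sigma_0\beta_0)+O(\gamma).\tag{B2}
$$

During self-trapping $\beta=0$, so $y_j=\xi+M-1-j+O(\gamma L)$. For $C_0$ large, it follows that $x_j>0$ for $j<M$, and that $x_M/(\gamma a_+(0))=\xi-1+O(\gamma L)$ is negative. The trajectory therefore has exactly $M$ self-trapped tops, and $y_M=-\zeta+O(\gamma L)$.

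From then on $\sigma_j$ alternates, and (B1) conserves $y_j+j+\sigma_j\beta_j/2$ up to its error terms. Set $B(w)=[\beta(\mathcal E(w))-\theta]/2$ for $w<0$, and $B=0$ for $w>0$. We obtain, for all $j$,

$$
y_j=z_j-\sigma_jB(\gamma z_j)+O\big(\gamma(L+|x_j|)\big).\tag{B3}
$$

The function $B$ is bounded and is $O(|w|\,l(w))$. Consequently

$$\frac{|y_j-z_j|}{|z_j|}=O\Big(\gamma L+\frac{\gamma L}{|z_j|}\Big),$$

which is below $1/2$ for $C_0$ large. Also $|x_j|\ge c\gamma d$ for all $j$, and the sum of $1/|z_j|$ over $|x_j|\le1$ is $O(L+1/d)$.

**2. Times.** Eq. (12) reads

$$s_{j+1}-s_j=\mathcal T(\gamma y_j)+\gamma\big[S^{(1)}_{\sigma_{j+1}}-S^{(1)}_{\sigma_j}\big](x_j)+O\big(\gamma^2\lambda(k_j)\big).$$

The remainders sum to $O(\gamma(1+|x_j|))$. The bracket vanishes for $j<M$ and is $O(L)$ for $j=M$. For $j>M$ it alternates, with $|x_j|\ge c\gamma$ and total variation $O(L^2)$ by (A1). Its contribution is $O(\gamma L^2)$.

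Next we replace $y_j$ by $z_j$. Near zero $\mathcal T'=O(1/|w|)$ and $\mathcal T''=O(1/w^2)$, and both decay exponentially as $w\to-\infty$. The error term of (B3) therefore contributes $O(\gamma L)\cdot O(L+1/d)=O(\varepsilon)$.

The term in $B$ contributes $-\gamma\sigma_j(B\mathcal T')(\gamma z_j)+O(\gamma^2B^2|\mathcal T''|)$ at each step. The first part alternates, and $B\mathcal T'$ is $O(L)$ with variation $O(L^2)$ over $j>M$. The second part sums to $O(\gamma)$, since $l(w)^2$ is integrable at zero. Thus

$$
s_j=t_0+\sum_{i<j}\mathcal T(\gamma z_i)+O(\varepsilon+\gamma|x_j|).\tag{B4}
$$

**3. Summation.** We insert Eq. (8) and sum over the $m$ nodes closest to the separatrix on either side. These are $|z|=q_++i$ and $|z|=q_-+i+(-1)^i\theta/2$, with $0\le i<m$. The logarithms sum exactly to the last term of Eq. (18).

In the sum of $R_\pm$, the node $i=0$ gives $R_\pm(0)+O(\gamma L)$, as do the first two terms of Eq. (18) at $m=1$. For $i\ge1$ we drop the offsets $\pm\theta/2$ and apply the midpoint rule. To first order the offsets form an alternating sum of $\gamma R_-'$, which is $O(\gamma L)$. The second-order errors are $O(\gamma/i)$ for $i\le1/\gamma$ and $O(1/i^2)$ beyond, and they also sum to $O(\gamma L)$. Therefore

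$$
|s_j-\hat s_j|\le C(\varepsilon+\gamma|x_j|).\tag{B5}
$$

The same estimates give $\hat s_{j+1}-\hat s_j=\mathcal T(\gamma z_j)+O(\gamma L)>0$, so Eq. (19) is well defined.

**4. Trajectory.** Along an undamped half-swing, we differentiate the position and the elapsed time with respect to $k$, at fixed $\psi$ for $k<1$ and at fixed $\chi$ for $k>1$. The most singular terms are $\int(1-k^2\sin^2\psi)^{-3/2}d\psi$ and $\int v_0^{-3}d\chi$, both $O(1/|1-k|)$. Hence $|\partial_kX_\sigma|\le C/|1-k|$ over a bounded number of half-swings.

By (B3), replacing $E_j$ with $\hat E_j$ in Eq. (14) then costs $O(\varepsilon)$ for $x_j\ge-1$. For $x_j<-1$ it costs $O(\gamma(1+|x_j|)e^{-|x_j|/3})$. The error in Eq. (14) itself is $O(\gamma Lk_j)$.

We finally map $[\hat s_j,\hat s_{j+1}]$ affinely onto $[s_j,s_{j+1}]$, which shifts time by at most the amount (B5). By Eq. (5), the phase-space velocity is $O(k)$ and $|d\ln k/dt|\le C\gamma$. The total error on the $j$-th interval is thus

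$$O\big((\varepsilon+\gamma|x_j|)\,e^{-|x_j|/3}\big).$$

On this interval $t\le C(1+|x_j|)/\gamma$, which gives Eq. (20) in case (a).

In case (b), all $x_j$ stay away from zero, so $L$ and $1/d$ are replaced by constants. Eqs. (B1) and (B2) give (B3) with $B=\beta/2$. Steps 2 and 4 are unchanged, and in step 3 the midpoint rule applies directly to $\mathcal T$. This completes the proof of Result 2.

**5. Higher orders.** Truncation changes $\Phi_\sigma$ by $O(\gamma^{m+1})$, uniformly in $k$. On the interval $|x-x_j|\le|x_j|/2$, the derivative of the truncated $x-\Phi_\sigma$ is $1+O(\kappa_j)$, by (A1) and Cauchy estimates. Here

$$\kappa_j=\gamma\,l(x_j)+\frac{\gamma^2}{|x_j|}\quad(x_j\ge-1),\qquad\kappa_j=\gamma e^{-|x_j|/4}\quad(x_j<-1).$$

Each $\kappa_j$ is small and $\sum\kappa_j=O(1)$. By induction, the truncated Eq. (11) has a unique root in this interval, and the errors add with bounded amplification. They total $O((j+1)\gamma^{m+1})=O(\gamma^m(1+|x_j|))$. This is less than $|x_j|/2$ because $|x_j|\ge cC_0\gamma^2L$, which closes the induction.

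The right side of Eq. (12) has derivative $O(1/|x_j|)$ near the separatrix, and its derivative decays exponentially as $x_j\to-\infty$. Its truncation error is $O(\gamma^{m+1}\lambda(k_j))$. Summing over $j$ gives Eq. (23).
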